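\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tq}{\mathtt q}
\newcommand{\undQ}{\underline Q}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Short proofs of two semisimplicity criteria]
{Short proofs of the semisimplicity criteria for (super)symmetric and
cyclotomic Hecke-Clifford superalgebras}
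\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Shi. The first decides by Schur
elements whether the modular reduction of a (super)symmetric superalgebra is
semisimple. We prove it without Tits's deformation theorem and without
orthogonality relations. The second says that a cyclotomic Hecke-Clifford
superalgebra is semisimple exactly when its Poincar\'e polynomial is non-zero.
Sufficiency is an earlier theorem of Shi and Wan. We prove necessity, for all
three families of cyclotomic polynomials, from one lemma on induced modules.
No trace form, Schur element or quiver Hecke superalgebra enters that proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Whether a symmetric algebra remains semisimple after specialization can be
read off from its Schur elements \cite[Theorem 7.4.7]{GP}. Shi \cite{Sh}
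recently extended this criterion to superalgebras and applied it to cyclotomic
Hecke-Clifford superalgebras. Our purpose is to give simpler proofs of the two
main results of \cite{Sh}.

{\bf All fields in this paper have characteristic different from $2$. A
finite-dimensional superalgebra is called semisimple if its ordinary Jacobson
radical is zero.}

Let $\sO$ be a discrete valuation ring with maximal ideal $\fm$, residue field
$\bK$ and fraction field $\sK$. Let $\cA$ be an $\sO$-superalgebra, free of
finite rank, and put $\bK\cA=\bK\otimes_\sO\cA$ and $\sK\cA=\sK\otimes_\sO\cA$.

\begin{defn}
Let $t:\cA\to\sO$ be a linear form which vanishes on $\cA_{\bar1}$, and such
that the Gram determinant of $(x,y)\mapsto t(xy)$ is a unit. Suppose that for
a fixed sign $\sigma$ we have $t(xy)=\sigma^{|x||y|}t(yx)$ for all homogeneous
$x,y$. Then $t$ is a \emph{symmetrizing form} if $\sigma=1$, and a
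\emph{supersymmetrizing form} if $\sigma=-1$.
\end{defn}

The Schur elements $s_V$ in the following statement are recalled in
Section \ref{sec:sym}.

\begin{thm}[{\cite[Theorem 1.2]{Sh}}]\label{thm:A}
Assume that $\sK\cA$ is split.
\begin{enumerate}
\item If $t$ is a symmetrizing form, then $\bK\cA$ is semisimple if and only
if $s_V\in\sO^\times$ for every simple $\sK\cA$-module $V$.
\item If $t$ is a supersymmetrizing form, then $\bK\cA$ is semisimple if and
only if every simple $\sK\cA$-module $V$ has type \texttt{M} and satisfies
$s_V\in\sO^\times$.
\end{enumerate}
\end{thm}

In \cite{Sh} it is also assumed that $\bK\cA$ is split, and the two parts are
proved separately. Part (1) is reduced to the theorem of Geck and Pfeiffer by
comparing graded and ungraded Schur elements. Part (2) uses a super version of
Tits's deformation theorem, orthogonality relations, and the expansion of $t$
in characters. We treat both parts at once and use none of these. One
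direction is the classical averaging argument of Gasch\"utz, Ikeda and Higman
(see \cite[\S7.1]{GP}), which \cite{Sh} uses over a field. We apply it to the
reduction of a lattice. For the other direction we use, as in \cite{GP,Sh},
that traces vanish on the radical. Taking traces on a single parity component
lets us show directly that the annihilator of the radical is the whole algebra.

The second theorem concerns the cyclotomic Hecke-Clifford superalgebras
$\cH^f(n)$ of Brundan and Kleshchev \cite{BK}, over an algebraically closed
field. The notation is explained in Section \ref{sec:HC}.

\begin{thm}\label{thm:B}
Let $n\geq1$ and $\bullet\in\{\mathtt0,\mathtt s,\mathtt{ss}\}$, and let
$f=f^{(\bullet)}_{\undQ}$ have positive level. Then $\cH^f(n)$ is semisimple
if and only if $P^{(\bullet)}_n(q^2,\undQ)\neq0$.
\end{thm}

This is a super analogue of Ariki's criterion \cite{Ar}. Shi and Wan proved the
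``if'' part and conjectured the converse
\cite[Theorem 1.1, Conjecture 4.13]{SW}. The converse was obtained in
\cite[Theorem 1.3]{Sh} for $\bullet=\mathtt0$, and for $\bullet=\mathtt s$
under an extra condition on the parameters. That proof combines
Theorem \ref{thm:A} with the forms and Schur elements of \cite{LS1} and a
closed product formula for the latter. Chen and Wan settled the case
$f=X_1-1$ at roots of unity \cite[Theorem 6.11]{CW}. The general statement is
due to Li and Shi \cite{LS2}. They pass to quiver Hecke superalgebras through
the isomorphism of \cite{KKT}, obtain a zero-defect criterion from a Frobenius
form built with the Kac-Moody $2$-supercategory, and then analyse the defect
type by type.

As in \cite{Sh}, we quote the ``if'' part from \cite{SW}. Our contribution is
a direct proof of the converse. It is independent of Theorem \ref{thm:A} and
of \cite{SW}, and it needs only the basic structure theory in \cite{JN,BK}.
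The idea is to follow a single row of residues until the first forbidden value
appears, say in position $k$. If that value is $\pm2$, then $\cH^f(k)$ has an
explicit quotient with a non-zero nilpotent ideal. Otherwise the central
element $\sum_j(X_j+X_j^{-1})$ has a non-trivial Jordan block on an explicit
$\cH^f(k)$-module.

Several ingredients have precedents. Speyer \cite{Sp} proved necessity for
quiver Hecke algebras of type $C$ by exhibiting non-semisimple modules. Our
row quotients are a universal version of the one-row modules in
\cite{JN,Wa,SW}. Moving the cyclotomic polynomial from the first position to
the last by intertwiners is a familiar device, used for instance in \cite{KK}.
The closed formula \cite[Theorem 1.4]{Sh} is neither needed nor reproved here.

Section \ref{sec:sym} proves Theorem \ref{thm:A}. Section \ref{sec:HC}
collects the facts we need about Hecke-Clifford superalgebras. The lemma on
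induced modules and the row quotients are in Section \ref{sec:ind}, and
Theorem \ref{thm:B} is proved in Section \ref{sec:crit}.

\section{Semisimplicity criterion for (super)symmetric superalgebras}
\label{sec:sym}

{\bf In this section $\cA$, $t$ and $\sigma$ are as in the introduction,
$\sK\cA$ is split, and modules are $\Z_2$-graded.}

\subsection{Schur elements}
Split means that simple modules stay simple under all field extensions. The
endomorphism superalgebra of a simple module is then $\sK$ (type \texttt{M}),
or $\sK\oplus\sK\omega$ with $\omega$ odd and invertible (type \texttt{Q}).

Fix a homogeneous basis $\cB$ of $\cA$, and define the dual basis by
$t(b^\vee b')=\delta_{b,b'}$. Then $|b^\vee|=|b|$, and
\begin{equation}\label{eq:expand}
x=\sum_{b\in\cB}\sigma^{|b|}\,t(bx)\,b^\vee\qquad(x\in\cA).
\end{equation}
For an even linear endomorphism $\phi$ of a module $V$, put
\[
I(\phi)(v)=\sum_{b\in\cB}\sigma^{|b|}\,b^\vee\phi(bv),\qquad
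\tr_\sigma(\phi)=\tr(\phi|_{V_{\bar0}})+\sigma\tr(\phi|_{V_{\bar1}}).
\]
Let $V$ be a simple $\sK\cA$-module, assumed to be of type \texttt{M} if
$\sigma=-1$. Its \emph{Schur element} $s_V\in\sK$ is defined by the identity
\begin{equation}\label{eq:schur}
I(\phi)=s_V\tr_\sigma(\phi)\,\mathrm{id}_V\qquad\text{for all even }\phi;
\end{equation}
see \cite[Lemma 5.2]{WW} and \cite[Lemma 2.7]{LS1}.

By a \emph{lattice} in $V$ we mean a finitely generated graded
$\cA$-submodule $L$ which spans $V$. Lattices exist and are $\sO$-free. If
$\phi$ is the projection onto one vector of a homogeneous basis of $L$, then
$I(\phi)=\pm s_V\,\mathrm{id}_V$ preserves $L$. Hence $s_V\in\sO$.

\subsection{Modular reduction}
In the next two lemmas, $V$ is a simple module for which $s_V$ is defined, $L$
is a lattice in $V$, and $\bar L=L/\fm L$.

\begin{lem}\label{lem:unit}
If $\bK\cA$ is semisimple, then $s_V\in\sO^\times$.
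\end{lem}

\begin{proof}
The action map $\bK\cA\otimes_\bK\bar L\to\bar L$ has a $\bK\cA$-linear
section $\theta$. Replacing $\theta$ by its even component, we may take it to
be even. Let $\phi=(t\otimes1)\theta$, an even linear endomorphism of $\bar L$.
If $\theta(v)=\sum_ix_i\otimes v_i$, then \eqref{eq:expand} gives
\[
I(\phi)(v)=\sum_i\sum_{b\in\cB}\sigma^{|b|}t(bx_i)\,b^\vee v_i
=\sum_ix_iv_i=v.
\]
Lift $\phi$ to an even $\sO$-linear endomorphism $\tilde\phi$ of $L$. By
\eqref{eq:schur}, $s_V\tr_\sigma(\tilde\phi)\equiv1\pmod\fm$.
\end{proof}

Let $\cJ$ be the radical of $\bK\cA$. It is graded, being stable under the
parity automorphism. Consider the two-sided ideal
$\cS=\{x\in\bK\cA\mid x\cJ=0\}$.

\begin{lem}\label{lem:ann}
If $s_V\in\sO^\times$, then $\cS\bar L=\bar L$.
\end{lem}

\begin{proof}
Fix $p\in\Z_2$ and set
\[
z=\sum_{b\in\cB,\ |b|=\bar0}\tr(b|_{L_p})\,b^\vee\in\cA,
\qquad\text{so that}\qquad
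t(za)=\tr(a_{\bar0}|_{L_p})\quad(a\in\cA).
\]
Let $\bar z$ be the image of $z$ in $\bK\cA$. For $x\in\cJ$ and $a\in\bK\cA$,
the even component of $xa$ is nilpotent, so $t(\bar zxa)=0$. As $t$ is
non-degenerate over $\bK$, this gives $\bar zx=0$. Thus $\bar z\in\cS$.

Take a basis $\{v_j\}$ of $L_p$, with coordinate functions $v_j^*$ extended by
zero on $L_{p+\bar1}$. Given $v\in L_p$, define even maps
$\phi_j(w)=v_j^*(w)v$. Evaluating $I(\phi_j)$ first by its definition and then
by \eqref{eq:schur}, we get
\[
zv=\sum_jI(\phi_j)(v_j)=\sigma^ps_V\sum_jv_j^*(v)v_j=\sigma^ps_V\,v.
\]
Hence $\bar L_p\subseteq\cS\bar L$ for both values of $p$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm:A}.}
Suppose that all $s_V$ are defined and are units. Intersect a graded
composition series of the left module $\sK\cA$ with $\cA$, and reduce modulo
$\fm$. This gives a filtration of $\bK\cA$ whose layers are reductions
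$\bar L$ of lattices in simple modules. By Lemma \ref{lem:ann} and induction
along the filtration, $\cS\cdot\bK\cA=\bK\cA$. So $1\in\cS$, and $\cJ=0$.

Conversely, let $\bK\cA$ be semisimple. In view of Lemma \ref{lem:unit}, it
remains to exclude type \texttt{Q} when $\sigma=-1$. The radical of $\sK\cA$
meets $\cA$ in an $\sO$-direct summand, whose reduction is a nilpotent ideal
of $\bK\cA$ of the same dimension. So $\sK\cA$ is semisimple. By the super
Wedderburn theorem (see \cite[\S12.2]{K}), a simple module of type \texttt{Q}
would give a direct factor $M_d(\sK\oplus\sK\omega)$ of $\sK\cA$, in which
$\omega$ is odd, invertible and commutes with every element. For even $x$ in
this factor,
\[
t(x)=t(\omega\cdot\omega^{-1}x)=-t(\omega^{-1}x\cdot\omega)=-t(x).
\]
So $t$ would vanish on a non-zero ideal, contrary to non-degeneracy.
\qed

\section{Cyclotomic Hecke-Clifford superalgebra}\label{sec:HC}

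{\bf From now on $\bK$ is an algebraically closed field, $q\in\bK^*$ satisfies
$q^2\neq\pm1$, and $\epsilon=q-q^{-1}$.}

\subsection{Affine Hecke-Clifford superalgebra}
The superalgebra $\cH(n)$ has even generators $T_1,\dots,T_{n-1}$ and
$X_1^{\pm1},\dots,X_n^{\pm1}$, and odd generators $C_1,\dots,C_n$. The $X_i$
commute with each other, $T_i$ commutes with $X_j$ and $C_j$ for
$j\neq i,i+1$, and the other relations are
\begin{gather*}
C_i^2=1,\quad X_iC_i=C_iX_i^{-1},\qquad
C_iC_j=-C_jC_i,\quad X_iC_j=C_jX_i\quad(i\neq j),\\
T_i^2=\epsilon T_i+1,\quad T_iT_{i+1}T_i=T_{i+1}T_iT_{i+1},\qquad
T_iT_j=T_jT_i\quad(|i-j|>1),\\
T_iC_i=C_{i+1}T_i,\qquad T_iC_{i+1}=C_iT_i-\epsilon(C_i-C_{i+1}),\\
T_iX_i=X_{i+1}T_i-\epsilon(X_{i+1}+C_iC_{i+1}X_i),\\
T_iX_{i+1}=X_iT_i+\epsilon(1-C_iC_{i+1})X_{i+1}.
\end{gather*}
We put $\cH(0)=\bK$. Let $\cP(n)\cong\cH(1)^{\otimes n}$ be the subalgebra
generated by all $X_i^{\pm1}$ and $C_i$. The elements $Y_i=X_i+X_i^{-1}$ are
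central in $\cP(n)$.

We use two facts from \cite[Theorems 2.2 and 2.3]{BK}. First, $\cH(n)$ is a
free right module over its subalgebra $\cH(n-1)\otimes\cH(1)$, with basis
$T_kT_{k+1}\cdots T_{n-1}$ for $1\leq k\leq n$. Second, $Y_1+\dots+Y_n$ is
central in $\cH(n)$. (The standing restriction on the order of $q$ in
\cite{BK} plays no role in the structural results that we quote;
compare \cite{T}.)

Put $z_k=Y_k-Y_{k+1}$ and
\[
\Psi_k=z_kT_k+\epsilon(X_{k+1}-X_k^{-1})
+\epsilon(X_k^{-1}-X_{k+1}^{-1})C_kC_{k+1}.
\]
With $s_k=(k,k+1)$ and $\rho(u,v)=(u-v)^2-\epsilon^2(uv-4)$, we have
\begin{equation}\label{eq:Psi}
\Psi_kX_j=X_{s_k(j)}\Psi_k,\qquad \Psi_kC_j=C_{s_k(j)}\Psi_k,\qquad
\Psi_k^2=-\rho(Y_k,Y_{k+1}).
\end{equation}
These are the identities of \cite[Proposition 3.1]{JN} for the intertwiner
$\Phi_k=z_k^{-1}\Psi_k$. Its square is $1-\epsilon^2(p_+^{-1}+p_-^{-1})$,
where $p_\pm=X_kX_{k+1}^{\pm1}+X_k^{-1}X_{k+1}^{\mp1}-2$. The form given in
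\eqref{eq:Psi} follows from $p_++p_-=Y_kY_{k+1}-4$ and $p_+p_-=z_k^2$.
Moving $z_k$ past $T_k$ also shows that
\begin{equation}\label{eq:Tz}
T_kz_k\in-\Psi_k+\cP(n).
\end{equation}

\subsection{Cyclotomic quotients and the separate condition}
For $\iota\in\bK^*$, let
\[
\tq(\iota)=2\,\frac{q\iota+(q\iota)^{-1}}{q+q^{-1}}.
\]
Then
\begin{equation}\label{eq:q}
\begin{aligned}
\tq(\iota)=\tq(\iota')&\iff\iota=\iota'\ \text{ or }\ q^2\iota\iota'=1,\\
\tq(\iota)\in\{2,-2\}&\iff\iota^2=1\ \text{ or }\ q^4\iota^2=1.
\end{aligned}
\end{equation}
Fix $m\geq0$ and $\undQ=(Q_1,\dots,Q_m)\in(\bK^*)^m$. Put
$h(y)=\prod_{i=1}^m(y-\tq(Q_i))$ and
\[
f^{(\mathtt0)}_{\undQ}=h(Y_1),\qquad
f^{(\mathtt s)}_{\undQ}=(X_1-1)h(Y_1),\qquad
f^{(\mathtt{ss})}_{\undQ}=(X_1^2-1)h(Y_1).
\]
The levels of these polynomials are $2m$, $2m+1$ and $2m+2$. For
$f=f^{(\bullet)}_{\undQ}$, let $\cH^f(n)$ be the quotient of $\cH(n)$ by the
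two-sided ideal generated by $f$. {\bf We assume that the level is positive.}
This excludes only $f=1$, for which the quotient is zero.

\begin{lem}\label{lem:descent}
If $\cH^f(n)$ is semisimple, then so is $\cH^f(k)$ for $1\leq k\leq n$.
\end{lem}

\begin{proof}
Let $A=\cH^f(k+1)$ and $B=\cH^f(k)$. By \cite[Lemma 3.8]{BK}, $A$ is free as a
right $B$-module, and $B$ is a direct summand of $A$ as a $(B,B)$-bimodule.
So every right $B$-module $N$ is a summand of $N\otimes_BA$. If $A$ is
semisimple, the latter is projective over $A$, hence over $B$. Then $N$ is
projective, and $B$ is semisimple.
\end{proof}

The Poincar\'e polynomials of \cite{SW} are
\begin{align*}
P^{(\mathtt0)}_n(q^2,\undQ)={}&\prod_{t=1}^n(q^{2t}-1)\cdot
\prod_{i=1}^m\Bigl(\prod_{t=3-n}^{n-1}(Q_i^2-q^{-2t})
\prod_{t=1-n}^{n}(Q_i^2-q^{-4t})\Bigr)\\
&\cdot\prod_{1\leq i<l\leq m}\ \prod_{t=1-n}^{n-1}
(Q_i-Q_lq^{-2t})(Q_iQ_l-q^{-2(t+1)}),\\
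P^{(\mathtt s)}_n(q^2,\undQ)={}&P^{(\mathtt{ss})}_n(q^2,\undQ)
=P^{(\mathtt0)}_n(q^2,\undQ)\prod_{t=1}^n(q^{2t}+1),
\end{align*}
where empty products equal $1$.

\begin{thm}[{\cite[Theorem 1.1]{SW}}]\label{thm:SW}
If $P^{(\bullet)}_n(q^2,\undQ)\neq0$, then $\cH^f(n)$ is semisimple for
$f=f^{(\bullet)}_{\undQ}$.
\end{thm}

\section{Induced modules and row quotients}\label{sec:ind}

\subsection{Submodules of an induced module}
Let $n\geq1$. Let $N$ be a finite-dimensional graded $\cH(n-1)$-module on
which each $Y_j$ acts as a scalar $a_j$. Let $L$ be a finite-dimensional
graded $\cH(1)$-module on which $Y_1-b$ is nilpotent, where
$b\notin\{a_1,\dots,a_{n-1}\}$. Define
\[
M=\cH(n)\otimes_{\cH(n-1)\otimes\cH(1)}(N\boxtimes L),\qquad
M_n=1\otimes(N\boxtimes L)\cong N\boxtimes L,
\]
and put $M_k=\Psi_kM_{k+1}$ for $1\leq k<n$.

\begin{lem}\label{lem:key}
We have $M=M_1\oplus\dots\oplus M_n$, and $Y_j$ acts on $M_k$ as $a_j$ when
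$j<k$. Moreover, suppose that $g_1,\dots,g_n\in\bK[y]$ satisfy
\[
g_k(y)\ \big|\ g_{k+1}(y)\ \big|\ g_k(y)\rho(a_k,y)\qquad(1\leq k<n).
\]
Then $U=\bigoplus_kg_k(Y_k)M_k$ is an $\cH(n)$-submodule of $M$.
\end{lem}

\begin{proof}
By \eqref{eq:Psi}, each $M_k$ is $\cP(n)$-stable. On $M_k$, the element
$Y_k-b$ is nilpotent, while $Y_j$ acts as $a_j$ for $j<k$ and as $a_{j-1}$ for
$j>k$. So the sum of the $M_k$ is direct, and $z_k$ is invertible on $M_k$ and
on $M_{k+1}$. Hence \eqref{eq:Tz} gives
\begin{equation}\label{eq:TE}
T_kE\subseteq E+\Psi_kE
\qquad\text{for any $\cP(n)$-submodule $E$ of $M_k$ or of $M_{k+1}$.}
\end{equation}
In particular $T_kM_{k+1}\subseteq M_k+M_{k+1}$. For $j>k+1$ we have
$T_kM_j\subseteq M_j$, because $T_k$ preserves $M_n$ and commutes with
$\Psi_j,\dots,\Psi_{n-1}$. By downward induction on $k$,
$T_k\cdots T_{n-1}M_n\subseteq M_k+\dots+M_n$. Thus the $M_k$ span $M$.

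It follows that $M_k$ is the generalized $b$-eigenspace of $Y_k$ on $M$.
Therefore $U_k=g_k(Y_k)M_k$ is stable under $\cP(n)$, and under $T_j$ for
$j\neq k-1,k$, since all of these commute with $Y_k$. Finally,
\begin{align*}
\Psi_kU_{k+1}&=g_{k+1}(Y_k)M_k\subseteq U_k,\\
\Psi_kU_k&=g_k(Y_{k+1})\Psi_k^2M_{k+1}
=g_k(Y_{k+1})\rho(a_k,Y_{k+1})M_{k+1}\subseteq U_{k+1}.
\end{align*}
By \eqref{eq:TE}, $T_k$ preserves $U_k+U_{k+1}$.
\end{proof}

\subsection{Row quotients}
The \emph{row} of $\iota\in\bK^*$ is the sequence $a_j=\tq(\iota q^{2j-2})$,
$j\in\Z$. It satisfies $a_{j-1}+a_{j+1}=(q^2+q^{-2})a_j$ and
$a_{j-1}a_{j+1}=a_j^2+4\epsilon^2$, that is,
\begin{equation}\label{eq:rho}
\rho(a_j,y)=(y-a_{j-1})(y-a_{j+1}).
\end{equation}
By \eqref{eq:q},
\begin{equation}\label{eq:equal}
a_j=a_{j+1}\ \Longrightarrow\ a_j\in\{2,-2\}.
\end{equation}
We attach to the row the superalgebra
\[
\cR(n)=\cP(n)/(Y_1-a_1,\dots,Y_n-a_n)\cong\bigotimes_{j=1}^n\cH(1)/(Y_1-a_j).
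\]
It has the basis
$X_1^{\alpha_1}\cdots X_n^{\alpha_n}C_1^{\beta_1}\cdots C_n^{\beta_n}$ with
all $\alpha_j,\beta_j\in\{0,1\}$.

\begin{lem}\label{lem:row}
If $a_j\neq a_{j+1}$ for $1\leq j<n$, then the projection $\cP(n)\to\cR(n)$
extends to a homomorphism $\cH(n)\to\cR(n)$ which sends every $\Psi_j$ to zero.
\end{lem}

\begin{proof}
The condition $\Psi_j\mapsto0$ prescribes the image of $T_j$, namely
\[
t_j=\frac{\epsilon}{a_{j+1}-a_j}
\Bigl(X_{j+1}-X_j^{-1}+(X_j^{-1}-X_{j+1}^{-1})C_jC_{j+1}\Bigr).
\]
We must check the defining relations. Since $t_j$ is even and involves only
the positions $j$ and $j+1$, the relations between disjoint sets of positions
hold. Every other relation involves at most three consecutive positions, so we
may assume $n\leq3$. In the basis above, the relations amount to the vanishing
of certain rational functions of $\iota$, which are regular wherever the
hypothesis holds. It is therefore enough to prove the lemma for all but
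finitely many $\iota$. As $q^4\neq1$, \eqref{eq:q} allows us to assume that
$a_1,\dots,a_n$ are distinct.

Now use induction on $n$, the case $n=1$ being trivial. Apply
Lemma \ref{lem:key} with
\[
N=\cR(n-1),\quad L=\cH(1)/(Y_1-a_n),\quad
g_1=\dots=g_{n-1}=1,\quad g_n=\rho(a_{n-1},y).
\]
By \eqref{eq:rho}, $g_n(Y_n)M_n=0$, so $U=M_1+\dots+M_{n-1}$. As a
$\cP(n)$-module, $M/U\cong N\boxtimes L$ is the regular $\cR(n)$-module. It is
killed by $\Psi_j$ for $j<n-1$ by induction, and by $\Psi_{n-1}$ because
$\Psi_{n-1}M_n\subseteq U$. So each $T_j$ acts on it as $t_j$. The regular
module is faithful, so the $t_j$ satisfy the relations.
\end{proof}

\section{Semisimplicity criterion for cyclotomic Hecke-Clifford superalgebra}
\label{sec:crit}

{\bf Throughout this section $f=f^{(\bullet)}_{\undQ}$.}

\begin{prop}\label{prop:obstruction}
Let $k\geq1$, and let $(a_j)$ be a row with $a_j\neq a_{j+1}$ for
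$1\leq j<k$. Each of the following conditions implies that $\cH^f(k)$ is not
semisimple.
\begin{enumerate}
\item $h(a_1)=0$ and $a_k\in\{2,-2\}$.
\item $\bullet\neq\mathtt0$, $k\geq2$, $a_1=2$ and $a_k\in\{2,-2\}$.
\item $h(a_1)=0$, $a_k\notin\{a_1,\dots,a_{k-1}\}$, and $a_k$ is a multiple
root of
\[
h(y)\prod_{j=1}^{k-1}(y-a_{j-1})(y-a_{j+1}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\cR=\cR(k)$ in case (1), and $\cR=\cR(k)/(X_1-1)$ in case (2). By
Lemma \ref{lem:row}, $\cR$ is a quotient of $\cH^f(k)$. Write $a_k=2\eta$ with
$\eta=\pm1$, and let $w=X_k-\eta$. Then $w\neq0$ in $\cR$, since the last
tensor factor of $\cR$ is $\cH(1)/(Y_1-a_k)$ in both cases. We have
$w^2=X_k(Y_k-a_k)=0$ and $C_kw=-\eta X_k^{-1}wC_k$, and $w$ commutes with the
other generators of $\cR$. So $w\cR=\cR w$ is a non-zero ideal with square zero.

In case (3), apply Lemma \ref{lem:key} in rank $k$ with
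\[
N=\cR(k-1),\qquad L=\cH(1)/\bigl((Y_1-a_k)^2\bigr),\qquad
g_l(y)=h(y)\prod_{j=1}^{l-1}\rho(a_j,y).
\]
Here $N$ is an $\cH(k-1)$-module by Lemma \ref{lem:row}, and $N=\bK$ if $k=1$.
We have $h(Y_1)M_1\subseteq U$, and $h(Y_1)M_l=h(a_1)M_l=0$ for $l\geq2$.
Hence $M/U$ is an $\cH^f(k)$-module. By \eqref{eq:rho} and the hypothesis,
$(y-a_k)^2$ divides $g_k$, so $M_k\cong N\boxtimes L$ embeds in $M/U$. The
central element $\sum_{j=1}^k(Y_j-a_j)$ acts on $M_k$ as $Y_k-a_k$, which is
non-zero and nilpotent. But a central element of a semisimple $\bK$-algebra
acts diagonalizably on every module.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{thm:B}.}
The ``if'' part is Theorem \ref{thm:SW}. Assume that $\cH^f(n)$ is semisimple.
By Lemma \ref{lem:descent}, none of the conditions of
Proposition \ref{prop:obstruction} can occur with $k\leq n$.

Fix $1\leq i\leq m$, and let $(a_j)$ be the row of $Q_i$ or of
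$q^{-2}Q_i^{-1}$. In both cases $a_1=\tq(Q_i)$. We claim that
\begin{equation}\label{eq:claim}
a_1,\dots,a_n\notin Z:=\{2,\,-2,\,a_0\}\cup\{\tq(Q_l)\mid l\neq i\}.
\end{equation}
If not, take the least $k\geq1$ with $a_k\in Z$. For $1\leq j<k$ we have
$a_j\notin Z$. So $a_j\neq a_k$, and $a_j\neq a_{j+1}$ by \eqref{eq:equal}.
If $a_k=\pm2$, then condition (1) of the proposition holds. Otherwise
condition (3) holds, as follows. The polynomial there has the factor $y-a_k$,
which arises as $y-\tq(Q_i)$ if $k=1$, and as $y-a_{j+1}$ with $j=k-1$ if
$k\geq2$. If $a_k=\tq(Q_l)$ with $l\neq i$, then $h$ supplies a second such
factor. If $a_k=a_0$, then $k\geq2$ by \eqref{eq:equal}, and the second factor
is $y-a_{j-1}$ with $j=1$. This proves \eqref{eq:claim}.

Put $c_t=\tq(Q_iq^{2t})$. By \eqref{eq:q}, the two rows are $a_j=c_{j-1}$ and
$a_j=c_{1-j}$. We translate \eqref{eq:claim} by means of \eqref{eq:q}.
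\begin{enumerate}
\item For $|t|<n$ we have $c_t\neq\pm2$. Hence $Q_i^2\neq q^{-4t}$ for
$1-n\leq t\leq n$.
\item For $|t|<n$ and $l\neq i$ we have $c_t\neq\tq(Q_l)$. Hence
$Q_i\neq Q_lq^{-2t}$ and $Q_iQ_l\neq q^{-2(t+1)}$.
\item For $0\leq t<n$ we have $c_t\neq c_{-1}$. Hence $q^{2(t+1)}\neq1$ and
$Q_i^2\neq q^{-2t}$.
\item For $0\leq t<n$ we have $c_{-t}\neq c_1$. Hence $Q_i^2\neq q^{-2t}$ for
$3-n\leq t\leq2$.
\end{enumerate}
These inequalities cover all factors of $P^{(\mathtt0)}_n(q^2,\undQ)$ when
$m\geq1$. This settles the case $\bullet=\mathtt0$.

For $\bullet\neq\mathtt0$, it remains to show that $q^{2t}\neq\pm1$ for
$1\leq t\leq n$. The case $t=1$ is our standing assumption. Take the row of
$\iota=1$, in which $a_1=2$ and $a_2=2+2\epsilon^2\neq a_1$. If
$q^{2t}=\pm1$ for some $2\leq t\leq n$, then $a_t=\pm2$ by \eqref{eq:q}. Let
$k\geq2$ be least with $a_k\in\{2,-2\}$. By \eqref{eq:equal} we have
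$a_j\neq a_{j+1}$ for $1\leq j<k$, so condition (2) of
Proposition \ref{prop:obstruction} holds, a contradiction. Therefore
$P^{(\bullet)}_n(q^2,\undQ)\neq0$.
\qed

\end{document}
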